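\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}

\def\curl{\operatorname{curl}}
\def\div{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid bodies in $2$d Euler: a short proof]{A short derivation of the equation of motion of rigid bodies in a two dimensional perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many rigid bodies moving in a bounded planar cavity filled with an incompressible perfect fluid. Glass, Lacave, Munnier and Sueur showed that the positions of the bodies obey the geodesic equation of the total inertia matrix, with a force due to the vorticity and the circulations. We give a short, self-contained proof of their theorem. We attach a material derivative to each degree of freedom and read off the Christoffel symbols from the equality of mixed partial derivatives. The force then comes out as a single integral, because the remaining part of the velocity is orthogonal to gradients.
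\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain. It contains $N$ rigid bodies, which initially occupy disjoint, smooth, connected and simply connected compact domains $\cS_{1,0},\dots,\cS_{N,0}$. The body $\kappa$ has mass $m_\kappa>0$ and moment of inertia $\mathcal J_\kappa>0$. Its position is given by its center of mass $h_\kappa$, initially at $h_{\kappa,0}$, and by an angle $\theta_\kappa$. We list these coordinates in one vector
\[
q=(q_1,\dots,q_{3N}):=(h_1,\theta_1,\dots,h_N,\theta_N).
\]
With $R(\theta)$ the rotation of angle $\theta$, the bodies and the fluid occupy
\[
\cS_\kappa(q):=h_\kappa+R(\theta_\kappa)(\cS_{\kappa,0}-h_{\kappa,0})
\quad\text{and}\quad
\cF(q):=\Omega\setminus\bigcup_{\kappa=1}^N\cS_\kappa(q).
\]
We call $\cQ$ the open set of those $q$ for which the bodies are pairwise disjoint and contained in $\Omega$. We write $x^\perp=(-x_2,x_1)$. On $\partial\cF(q)$, the unit normal $n$ points out of the fluid, and the unit tangent $\tau$ is oriented by $n=\tau^\perp$.

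The fluid has density $1$, velocity $u$ and pressure $\pi$. With $q=q(t)$, the equations of motion are, for $1\leq\kappa\leq N$,
\begin{subequations}\label{system}
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=0,\qquad \div u=0\qquad\text{in }\cF(q),\label{euler}\\
m_\kappa h_\kappa''=\int_{\partial\cS_\kappa(q)}\pi n\ds,\qquad
\mathcal J_\kappa\theta_\kappa''=\int_{\partial\cS_\kappa(q)}\pi\,(x-h_\kappa)^\perp\cdot n\ds,\label{newton}\\
u\cdot n=0\ \text{ on }\partial\Omega,\qquad
u\cdot n=\big(h_\kappa'+\theta_\kappa'(x-h_\kappa)^\perp\big)\cdot n\ \text{ on }\partial\cS_\kappa(q).\label{slip}
\end{gather}
\end{subequations}
The vorticity and the circulations $\gamma=(\gamma_1,\dots,\gamma_N)$ are
\[
\omega:=\curl u,\qquad \gamma_\kappa:=\int_{\partial\cS_\kappa(q)}u\cdot\tau\ds .
\]
The indices $i,j,k$ always run from $1$ to $3N$. Smooth means $C^\infty$ up to the boundary, and $S^{++}_{3N}(\R)$ is the set of symmetric positive definite matrices of size $3N$.

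\begin{Definition}
The connection of a $C^\infty$ map $\cM:\cQ\to S^{++}_{3N}(\R)$ is given, for $p\in\R^{3N}$, by $\langle\Gamma(q),p,p\rangle_k:=\sum_{i,j}\Gamma^k_{i,j}(q)\,p_ip_j$, where
\begin{equation}\label{def-Gamma}
\Gamma^k_{i,j}:=\frac12\big(\partial_{q_i}\cM_{j,k}+\partial_{q_j}\cM_{i,k}-\partial_{q_k}\cM_{i,j}\big).
\end{equation}
\end{Definition}

Our purpose is to give a simpler proof of the following result of Glass, Lacave, Munnier and Sueur \cite[Theorem 1.2]{GLMS}.

\begin{theorem}\label{main}
There are a $C^\infty$ map $\cM:\cQ\to S^{++}_{3N}(\R)$ and maps
\[
F(q,\cdot):\R^{3N}\times C^\infty(\overline{\cF(q)})\times\R^N\to\R^{3N},
\]
with $C^\infty$ dependence on $q\in\cQ$, which have the following properties.
\begin{enumerate}
\item $\cM(q)$ is determined by the shape of $\cF(q)$, the masses and the moments of inertia.
\item $F(q,\cdot)$ is determined by the shape of $\cF(q)$, and $F(q,\cdot,0,0)=0$.
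\item Every smooth solution $(u,q)$ of \eqref{system} satisfies, until the first collision,
\begin{equation}\label{ode}
\cM(q)q''+\langle\Gamma(q),q',q'\rangle=F(q,q',\omega,\gamma),
\end{equation}
where $\Gamma$ is the connection of $\cM$.
\end{enumerate}
\end{theorem}

As in \cite{GLMS}, the geometric data include the centers $h_\kappa$, which are part of $q$. The space containing $\omega$ varies with $q$, and Section~\ref{sec-force} says precisely in which sense $F$ is smooth. Our $\cM$ and $F$ are the same maps as in \cite{GLMS}, although $F$ is given by a different formula.

The proof in \cite{GLMS} has two parts. The geodesic part of \eqref{ode} is quoted from Munnier \cite[Lemma 5.1]{Munnier}. It rests on a Lagrangian argument, also given for one body in \cite{GMS}: the pressure force of the potential flow is identified with the Euler--Lagrange expression of its kinetic energy, and this expression is then expanded. The force is obtained by a separate computation on the boundary. That computation uses Kelvin's theorem and differentiates a stream function, together with its boundary constants, with respect to the positions and to the vorticity. The same scheme is followed in \cite{Meyer} for a model of vortex rings.

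Here both parts come from one rule: to differentiate an integral over the fluid domain, apply a material derivative to the integrand. Used in the variables $q_i$, the rule gives the Christoffel symbols in a few lines (Lemma~\ref{lem-Gamma}), which replaces Munnier's lemma. Used in time, on an integral that vanishes identically, it gives the force. We need neither the Euler--Lagrange expression, nor Kelvin's theorem, nor any variation of a stream function, nor any tangential calculus. The whole derivation of \eqref{ode} is Section~\ref{sec-proof}.

Several ingredients are borrowed. The splitting of the velocity is that of \cite{GLMS}. So is the elimination of the pressure by harmonic test fields, an older device for which we refer to \cite{QN}; it is used in \cite{GS} to bound the acceleration of a body by the energy. Reynolds' formula, applied in particular to the integral of the potential, already enters the Lagrangian argument of \cite{GMS}. Lemma~\ref{lem-Gamma} is an elementary counterpart of O'Neill's description of the connection on the base of a Riemannian submersion \cite{ONeill}. The corresponding bundle for bodies in a fluid, with its Neumann connection, is studied in \cite{VKM,Weissmann}. We prove the lemma by the usual check of symmetry and compatibility with the metric, as Lott does for the Wasserstein space \cite[Section 4]{Lott}. No result of these papers is assumed. Beyond calculus and basic facts on Sobolev spaces, we use only the solvability of the Neumann problem, recalled in Section~\ref{sec-decomp}.

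\bigskip

Section~\ref{sec-decomp} splits the velocity into two parts, and Section~\ref{sec-formulas} defines $\cM$ and $F$. Theorem~\ref{main} is proved in Section~\ref{sec-proof}. Section~\ref{sec-elliptic} supplies the routine existence and regularity statements that \cite{GLMS} also needs and treats as known. Section~\ref{sec-compare}, which is not needed for the theorem, recovers the expression of the force given in \cite{GLMS}.

\section{Decomposition of the fluid velocity}\label{sec-decomp}

We use the following classical result \cite[Chapter 5, Section 7]{Taylor}. Let $G$ be a smooth, bounded, connected open set and $m\geq0$ an integer. If $d\in H^m(G)$ and $g\in H^{m+1/2}(\partial G)$ satisfy $\int_Gd\dx=\int_{\partial G}g\ds$, then the problem
\begin{equation}\label{neumann}
\Delta f=d\ \text{ in }G,\qquad \partial_nf=g\ \text{ on }\partial G
\end{equation}
has a solution in $H^{m+2}(G)$, unique up to a constant.

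\medskip
\noindent{\it Kirchhoff potentials.}
Let $K_k(q,\cdot)$ be the normal velocity of $\partial\cF(q)$ when $q_k$ increases at unit speed and the other coordinates are fixed. If $q_k$ is one of the three coordinates of the body $\kappa$, then $K_k$ equals respectively $n_1$, $n_2$ or $(x-h_\kappa)^\perp\cdot n$ on $\partial\cS_\kappa(q)$, and it vanishes on the rest of $\partial\cF(q)$. Its integral is zero, since rigid velocity fields are divergence-free. We can therefore define $\varphi_k(q,\cdot)$ by
\begin{equation}\label{kirchhoff}
\Delta\varphi_k=0\ \text{ in }\cF(q),\qquad
\partial_n\varphi_k=K_k\ \text{ on }\partial\cF(q),\qquad
\int_{\partial\Omega}\varphi_k\ds=0 .
\end{equation}
For $p\in\R^{3N}$ we set
\[
v_k:=\nabla\varphi_k,\qquad v(q,p):=\sum_kp_kv_k .
\]

\medskip
\noindent{\it Velocity due to the vorticity and the circulations.}
Given $\omega\in C^\infty(\overline{\cF(q)})$ and $\gamma\in\R^N$, we denote by $w=w(q,\omega,\gamma)$ the solution of
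\begin{equation}\label{divcurl}
\begin{gathered}
\div w=0,\quad \curl w=\omega\ \text{ in }\cF(q),\qquad w\cdot n=0\ \text{ on }\partial\cF(q),\\
\int_{\partial\cS_\kappa(q)}w\cdot\tau\ds=\gamma_\kappa\quad\text{for }1\leq\kappa\leq N.
\end{gathered}
\end{equation}
By the divergence theorem,
\begin{equation}\label{orth}
\int_{\cF(q)}w\cdot\nabla f\dx=0\qquad\text{for every smooth function }f.
\end{equation}

\medskip
\noindent{\it Dependence on the positions.}
To compare nearby fluid domains, fix $\bar q\in\cQ$. Choose functions $\chi_\kappa\in C_c^\infty(\Omega)$ with disjoint supports such that $\chi_\kappa=1$ near $\cS_\kappa(\bar q)$, and set
\[
T_q(x):=x+\sum_{\kappa=1}^N\chi_\kappa(x)\big(h_\kappa+R(\theta_\kappa-\bar\theta_\kappa)(x-\bar h_\kappa)-x\big).
\]
For $q$ near $\bar q$ this map is $C^1$-close to the identity, hence a diffeomorphism of $\R^2$. It sends $\cF(\bar q)$ onto $\cF(q)$, it is a rigid motion near each body, and it is the identity near $\partial\Omega$. The following standard facts are proved in Section~\ref{sec-elliptic}.

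\begin{prop}\label{prop-elliptic}
The potentials $\varphi_k$ are smooth in $(q,x)$, and \eqref{divcurl} has a unique smooth solution. For each $\bar q\in\cQ$ and each integer $m\geq2$, the linear map
\[
(\omega,\gamma)\mapsto w(q,\omega\circ T_q^{-1},\gamma)\circ T_q
\]
extends to a bounded operator from $H^m(\cF(\bar q))\times\R^N$ to $H^{m+1}(\cF(\bar q))^2$, which is a $C^\infty$ function of $q$ near $\bar q$.
\end{prop}

Now let $(u,q)$ be a smooth solution of \eqref{system}. Condition \eqref{slip} says that $u\cdot n=\sum_kq_k'K_k$. A gradient has neither curl nor circulation, so $u-v(q,q')$ solves \eqref{divcurl}. Therefore
\begin{equation}\label{split}
u=v+w,\qquad v=v(q,q'),\qquad w=w(q,\omega,\gamma).
\end{equation}
Both $v$ and $w=u-v$ are smooth in $(t,x)$.

\section{Explicit formulas for the coefficients}\label{sec-formulas}

\subsection{Inertia matrices}
The inertia of the bodies alone is
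\[
\cM^g:=\operatorname{diag}(m_1,m_1,\mathcal J_1,\dots,m_N,m_N,\mathcal J_N).
\]
The total inertia, which includes the added mass, is
\begin{equation}\label{def-M}
\cM_{j,k}(q):=\cM^g_{j,k}+\int_{\cF(q)}v_j\cdot v_k\dx .
\end{equation}
It is the sum of a positive diagonal matrix and a Gram matrix, so it lies in $S^{++}_{3N}(\R)$. It is $C^\infty$ in $q$ by Proposition~\ref{prop-elliptic}, and it has property (1) of Theorem~\ref{main}.

\subsection{Force term}\label{sec-force}
We write $\nabla^2f(a,b)$ for the Hessian of $f$ in $x$, applied to the vectors $a$ and $b$. With $v=v(q,p)$ and $w=w(q,\omega,\gamma)$, we define
\begin{equation}\label{def-F}
F_k(q,p,\omega,\gamma):=\int_{\cF(q)}\nabla^2\varphi_k\,(w,\,w+2v)\dx .
\end{equation}
This map is built from the geometry alone. It vanishes when $(\omega,\gamma)=(0,0)$, because then $w=0$. This is property (2).

Let us change variables by $T_q$ in \eqref{def-F} and apply Proposition~\ref{prop-elliptic}. We find that $F_k(q,p,\omega\circ T_q^{-1},\gamma)$ is a bounded quadratic form in $(p,\omega,\gamma)\in\R^{3N}\times H^m(\cF(\bar q))\times\R^N$, for every $m\geq2$, and that this form is a $C^\infty$ function of $q$ near $\bar q$. This is the smoothness asserted in Theorem~\ref{main}. In particular the expression is jointly $C^\infty$ in its four arguments.

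One integration by parts, done in Section~\ref{sec-compare}, separates the physical effects contained in \eqref{def-F}.

\begin{prop}\label{prop-compare}
The force \eqref{def-F} is also given by
\begin{align*}
F_k={}&-\frac12\int_{\partial\cF(q)}|w|^2\,\partial_n\varphi_k\ds\\
&+\sum_jp_j\int_{\partial\cF(q)}(w\cdot\tau)\big(\partial_\tau\varphi_k\,\partial_n\varphi_j-\partial_n\varphi_k\,\partial_\tau\varphi_j\big)\ds\\
&-\int_{\cF(q)}\omega\,(v+w)^\perp\cdot\nabla\varphi_k\dx .
\end{align*}
\end{prop}

In the notation of \cite[Section 3.2]{GLMS} one has $w=\nabla^\perp\psi_{\omega,\gamma}$, so that $w=-(\partial_n\psi_{\omega,\gamma})\tau$ on the boundary. The three lines are thus exactly the terms $E_k$, $(\mathcal Ap)_k$ and $D_k$ of that paper. The second is the gyroscopic force of Kutta--Joukowski type.

\section{Proof of the main result}\label{sec-proof}

It remains to prove \eqref{ode}. In this section $\int$ without a domain is the integral over $\cF(q)$, and the derivatives $\partial_t$ and $\partial_{q_i}$ are taken at fixed $x$. Next to the usual material derivative, we introduce one for each degree of freedom:
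\[
\cD_t:=\partial_t+u\cdot\nabla,\qquad \cD_i:=\partial_{q_i}+v_i\cdot\nabla .
\]
They act on functions of $(t,x)$ and of $(q,x)$ respectively, and componentwise on vector fields.

\begin{lemma}\label{lem-transport}
For every smooth $f(q,x)$, and for every smooth $g(t,x)$ along a smooth solution of \eqref{system},
\[
\partial_{q_i}\int f=\int\cD_if,\qquad \frac{d}{dt}\int g=\int\cD_tg .
\]
\end{lemma}

\begin{proof}
When $q_i$ varies, the boundary has normal velocity $K_i=v_i\cdot n$. Since $\div v_i=0$, Reynolds' transport formula and the divergence theorem give
\[
\partial_{q_i}\int f=\int\partial_{q_i}f+\int_{\partial\cF(q)}f\,v_i\cdot n\ds=\int(\partial_{q_i}f+v_i\cdot\nabla f).
\]
The second identity is obtained in the same way, with $u$ in place of $v_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-Gamma}
The Christoffel symbols of the matrix \eqref{def-M} are
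\[
\Gamma^k_{i,j}=\int(\cD_iv_j)\cdot v_k .
\]
\end{lemma}

\begin{proof}
Call the right hand side $C^k_{i,j}$. In the commutator of $\cD_i$ and $\cD_j$ the second order terms cancel, which leaves
\[
\cD_i\cD_j-\cD_j\cD_i=(\cD_iv_j-\cD_jv_i)\cdot\nabla .
\]
We apply this operator to $\varphi_k$ and integrate. By Lemma~\ref{lem-transport} and Schwarz's theorem,
\[
C^k_{i,j}-C^k_{j,i}=\int(\cD_i\cD_j-\cD_j\cD_i)\varphi_k
=(\partial_{q_i}\partial_{q_j}-\partial_{q_j}\partial_{q_i})\int\varphi_k=0 .
\]
Since $\cM^g$ is constant, Lemma~\ref{lem-transport} also gives
\[
\partial_{q_i}\cM_{j,k}=\int\cD_i(v_j\cdot v_k)=C^k_{i,j}+C^j_{i,k}.
\]
Hence, by \eqref{def-Gamma} and the symmetry in the lower indices,
\[
2\Gamma^k_{i,j}=(C^k_{i,j}+C^j_{i,k})+(C^k_{j,i}+C^i_{j,k})-(C^j_{k,i}+C^i_{k,j})=2C^k_{i,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(u,q)$ be a smooth solution, with $u=v+w$ as in \eqref{split}. We view $\varphi_k$ and $v_k$ as functions of $(t,x)$ through $q(t)$. By \eqref{newton}, \eqref{kirchhoff} and \eqref{euler},
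\[
(\cM^gq'')_k=\int_{\partial\cF(q)}\pi\,v_k\cdot n\ds=\int\nabla\pi\cdot v_k=-\int(\cD_tv+\cD_tw)\cdot v_k .
\]
The chain rule, applied to $v=\sum_jq_j'v_j$, gives
\[
\cD_tv=\sum_jq_j''\,v_j+\sum_{i,j}q_i'q_j'\,\cD_iv_j+(w\cdot\nabla)v .
\]
With \eqref{def-M} and Lemma~\ref{lem-Gamma}, we obtain
\begin{equation}\label{almost}
\big(\cM(q)q''+\langle\Gamma(q),q',q'\rangle\big)_k=-\int(\cD_tw)\cdot v_k-\int\big((w\cdot\nabla)v\big)\cdot v_k .
\end{equation}

By \eqref{orth}, the field $w$ is at all times orthogonal to the three gradients $v_k$, $\partial_tv_k=\nabla\partial_t\varphi_k$ and $\nabla(v\cdot v_k)$. The first two, with Lemma~\ref{lem-transport}, give
\[
0=\frac{d}{dt}\int w\cdot v_k=\int(\cD_tw)\cdot v_k+\int\nabla^2\varphi_k(w,u),
\]
and the third gives
\[
0=\int w\cdot\nabla(v\cdot v_k)=\int\big((w\cdot\nabla)v\big)\cdot v_k+\int\nabla^2\varphi_k(w,v).
\]
So the right hand side of \eqref{almost} equals $\int\nabla^2\varphi_k(w,u+v)$. Since $u+v=w+2v$, this is $F_k(q,q',\omega,\gamma)$.
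\end{proof}

\section{Proof of Proposition~\ref{prop-elliptic}}\label{sec-elliptic}

The fields $v_k$ and $w$ are obtained by inverting the same operator. Fix $m\geq2$ and $G=\cF(\bar q)$. Let $Y$ be the Banach space of all
\[
(d,g,\omega,\gamma)\in H^m(G)\times H^{m+1/2}(\partial G)\times H^m(G)\times\R^N
\]
such that $\int_Gd\dx=\int_{\partial G}g\ds$. Define the bounded operator $L:H^{m+1}(G)^2\to Y$ by
\[
La:=\Big(\div a,\ a\cdot n,\ \curl a,\ \Big(\int_{\partial\cS_\kappa(\bar q)}a\cdot\tau\ds\Big)_{1\leq\kappa\leq N}\Big).
\]

\medskip
\noindent{\it The operator $L$ is an isomorphism.}
If $La=0$, then $a$ is a $C^1$ field with no curl and no circulation around any hole of $G$. It is therefore a gradient, and it vanishes by uniqueness in \eqref{neumann}.

Given $(d,g,\omega,\gamma)\in Y$, solve \eqref{neumann} with a suitable constant boundary datum to find $\psi\in H^{m+2}(G)$ with $\Delta\psi=\omega$. Pick a point $z_\kappa$ in the interior of each body and put
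\[
b:=\nabla^\perp\psi+\sum_{\kappa=1}^Nc_\kappa\nabla^\perp\log|x-z_\kappa| .
\]
Then $\div b=0$ and $\curl b=\omega$. The field $\nabla^\perp\log|x-z_\kappa|$ has nonzero circulation around the body $\kappa$ and none around the others. We can thus choose the constants $c_\kappa$ so that $b$ has circulations $\gamma$. If $f$ solves \eqref{neumann} with the compatible data $(d,\,g-b\cdot n)$, then $L(b+\nabla f)=(d,g,\omega,\gamma)$.

This holds for every position in $\cQ$ and every $m\geq2$. In particular \eqref{divcurl} has a unique smooth solution.

\medskip
\noindent{\it Smoothness in $q$.}
Let $A_q$ be the Jacobian matrix of $T_q$, let $J_q:=\det A_q$, and let $B_q:=J_q(A_q^tA_q)^{-1}$. We pull a field $a$ on $\cF(q)$ back to the field $\tilde a:=A_q^t\,(a\circ T_q)$ on $G$. The change of variables formulas read
\[
\div(B_q\tilde a)=J_q\,(\div a)\circ T_q,\qquad \curl\tilde a=J_q\,(\curl a)\circ T_q .
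\]
Near each component of $\partial G$ the map $T_q$ is rigid. There $B_q$ is the identity, and the pull-back preserves normal components and circulations.

Let $L_q$ be the operator $L$ with $\div\tilde a$ replaced by $\div(B_q\tilde a)$. It is the isomorphism of the first step for the domain $\cF(q)$, written in the new variables. Hence it is an isomorphism between the fixed spaces $H^{m+1}(G)^2$ and $Y$. Since $B_q$ is smooth in $(q,x)$, the map $q\mapsto L_q$ is $C^\infty$ in operator norm, and so is $q\mapsto L_q^{-1}$. Finally,
\begin{align*}
A_q^t\,\big(w(q,\omega\circ T_q^{-1},\gamma)\circ T_q\big)&=L_q^{-1}(0,0,J_q\,\omega,\gamma),\\
\nabla\big(\varphi_k(q,\cdot)\circ T_q\big)&=L_q^{-1}\big(0,K_k(q,\cdot)\circ T_q,0,0\big).
\end{align*}
The first line is the assertion on $w$. In the second, the datum is smooth in $(q,x)$, and $\varphi_k(q,\cdot)\circ T_q$ has zero mean on $\partial\Omega$. By Poincar\'e's inequality, $q\mapsto\varphi_k(q,\cdot)\circ T_q$ is $C^\infty$ with values in $H^{m+2}(G)$. As $m$ is arbitrary, $\varphi_k$ is smooth in $(q,x)$ by Sobolev embedding. \qed

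\section{Proof of Proposition~\ref{prop-compare}}\label{sec-compare}

Let $a$ be a smooth divergence-free field. From $(a\cdot\nabla)a=\frac12\nabla|a|^2+(\curl a)\,a^\perp$ and $\div v_k=0$ we get
\[
\nabla^2\varphi_k(a,a)=\div\Big((a\cdot v_k)\,a-\frac12|a|^2v_k\Big)-(\curl a)\,a^\perp\cdot v_k .
\]
The integrand in \eqref{def-F} is the difference of the left hand sides for $a=v+w$ and for $a=v$. Since $\curl v=0$ and $w\cdot n=0$, the divergence theorem gives
\begin{align*}
F_k={}&\int_{\partial\cF(q)}\Big((w\cdot v_k)(v\cdot n)-\big(w\cdot v+\tfrac12|w|^2\big)(v_k\cdot n)\Big)\ds\\
&-\int_{\cF(q)}\omega\,(v+w)^\perp\cdot v_k\dx .
\end{align*}
Substituting $w=(w\cdot\tau)\tau$ and $v=\sum_jp_j\nabla\varphi_j$ in the boundary integral yields the stated formula. \qed

\end{document}
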